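# Strong uniform ergodicity of the chi-squared flow from one linear inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chewi, Le Gouic, Lu, Maunu and Rigollet proved that, under a Poincaré inequality, the Wasserstein gradient flow of the chi-squared divergence converges exponentially in relative entropy, with a bound independent of the initial law after time $C_{\mathsf P}/2$. We derive both assertions from one linear inequality,
$$H+mH'\le m-1-\ln m,$$
by taking $m=1$ and then $m$ equal to the time. Apart from the Poincaré hypothesis, the only estimate used is $\ln x\le x-1$. We also replace their three proofs of convergence in chi-squared divergence by a single short one.

## 1. The theorem and previous work

Let $\pi=e^{-V}dx$ be a probability measure on $\mathbb R^d$, with $V\in C^1$ as in [1, Appendix A]. Assume the Poincaré inequality
$$
\operatorname{Var}_\pi f\le C\int|\nabla f|^2\,d\pi\qquad\text{for all locally Lipschitz } f\in L^2(\pi). \tag{P}
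$$
The *chi-squared flow* is the evolution of probability measures $\mu_t=\rho_t\pi$ given by
$$
\partial_t\mu_t=2\operatorname{div}(\mu_t\nabla\rho_t). \tag{CSF}
$$
For $\mu=\rho\pi$, write
$$
\mathrm{KL}(\mu\|\pi)=\int\ln\rho\,d\mu,\qquad \chi^2(\mu\|\pi)=\operatorname{Var}_\pi\rho=\int(\rho-1)\,d\mu .
$$

**Theorem 1.** *Assume (P), and let $\mu_t$ solve (CSF) with $\chi^2(\mu_0\|\pi)<\infty$. Then*
$$
\mathrm{KL}(\mu_t\|\pi)\le \mathrm{KL}(\mu_0\|\pi)\,e^{-2t/C}\qquad\text{for } t\ge0, \tag{1}
$$
$$
\mathrm{KL}(\mu_t\|\pi)\le \min\{\mathrm{KL}(\mu_0\|\pi),\,e/2\}\,e^{-2t/C}\qquad\text{for } t\ge C/2. \tag{2}
$$

This is the main theorem of [1], Theorem 1 there, with $e/2<1.36$ in place of $2$.

**The known proof.** The proof in [1] differentiates the entropy and applies (P). It then runs two arguments.

- For (1), it combines the comparison $\mathrm{KL}\le\chi^2$ with Grönwall's lemma.
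- For (2), it uses a second comparison, $\mathrm{KL}\le\ln(1+\chi^2)$, to obtain a nonlinear differential inequality. It linearizes this by the substitution $\psi(x)=1-e^{-x}$ and applies Grönwall's lemma again. It then undoes the substitution using the estimate $x\le2\psi(x)$, valid when $\psi(x)\le1/e$.

I know of no simpler proof in the later literature. For example, [2] quotes (1) from [1], and [3] obtains the analogue of (2), with the same constant $2$, for a mirrored flow.

In terms of $\rho$, (CSF) is the weighted porous medium equation $\partial_t\rho=\Delta\rho^2-\nabla V\cdot\nabla\rho^2$. Its decay and smoothing properties under Poincaré-type inequalities were studied earlier in [4, 5], and in the unweighted case in [6].

**What is new.** I keep the first step of [1], the differentiation of the entropy, and replace both subsequent arguments by one linear inequality. The two divergence comparisons, the nonlinear differential inequality, the change of unknown and the estimate that inverts it are no longer needed. The uniform bound comes from a single elementary integral. Multiplying by time to remove the initial datum is a classical device for gradient flows; see [7].

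Section 2 is the whole proof at the level of [1], which takes the dissipation formula from formal Wasserstein calculus. The appendix additionally justifies that formula, which both proofs need, for weak solutions.

## 2. Proof of Theorem 1

Use the time variable $\tau=2t/C$, so that $\partial_\tau\mu=C\operatorname{div}(\mu\nabla\rho)$. Let $H(\tau)=\int\ln\rho\,d\mu$. Integration by parts and (P) give
$$
H'=-C\int\nabla\ln\rho\cdot\nabla\rho\,d\mu=-C\int|\nabla\rho|^2\,d\pi\le\int(1-\rho)\,d\mu. \tag{3}
$$
For every $m>0$ we have $\ln(m\rho)\le m\rho-1$, and therefore
$$
\boxed{\,H+mH'\le\int(\ln\rho-m\rho+m)\,d\mu\le m-1-\ln m.\,} \tag{4}
$$

**Take $m=1$.** Then $(e^\tau H)'\le0$, which gives (1).

**Take $m=\tau$.** The left side of (4) is now $(\tau H)'$, so
$$
H(1)\le\int_0^1(\tau-1-\ln\tau)\,d\tau=\frac12 .
$$
Hence $e^\tau H(\tau)\le eH(1)\le e/2$ for $\tau\ge1$. Together with (1), this gives (2). ∎

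## 3. Two remarks

**Nothing is lost in (4).** The family (4) is the tangent-line form of the nonlinear inequality $H'\le1-e^H$ used in [1], which is the case $m=e^{-H}$. The simplification comes from choosing $m$ independently of the solution.

The choice $m=1-e^{-\tau}$ shows that $(e^\tau-1)(H+\ln m)$ is nonincreasing. This quantity tends to $0$ as $\tau\downarrow0$, so
$$H(\tau)\le-\ln(1-e^{-\tau})\qquad(\tau>0).$$
This bound is implicit in [1]. The smaller constant in (2) is therefore only a by-product of the shorter argument.

**The same proof covers LAWGD.** The second flow studied in [1] is $\partial_t\mu=\operatorname{div}(\mu\nabla u)$, where $\mathcal Lu=\rho-1$ and $\mathcal L=-\Delta+\nabla V\cdot\nabla$. Assume, as [1] does, that the solution is regular enough to differentiate the entropy and integrate by parts. Then
$$
H'=-\int\nabla\rho\cdot\nabla u\,d\pi=-\int\rho\,\mathcal Lu\,d\pi=\int(1-\rho)\,d\mu .
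$$
This is the conclusion of (3) with $\tau=t$. Section 2 therefore gives
$$\mathrm{KL}(\mu_t\|\pi)\le\min\{\mathrm{KL}(\mu_0\|\pi),\,e/2\}\,e^{-t}\qquad(t\ge1),$$
which contains Theorem 4 of [1]. If $H(0)=\infty$, take $m=t-\varepsilon$, integrate over $(\varepsilon,1+\varepsilon)$, and let $\varepsilon\downarrow0$.

## 4. Convergence in chi-squared divergence

Let $X(t)=\chi^2(\mu_t\|\pi)$ along (CSF). Theorems 2 and 3 of [1] give three bounds.

- **(a)** Under (P), $X(t)\le\min\{X(0),(9C/(8t))^2\}$.
- **(b)** If $\pi$ is also log-concave, $X(t)\le X(0)e^{-t/(2C)}$.
- **(c)** Under a log-Sobolev inequality with constant $C_{\mathsf{LSI}}$, $X(t)\le\min\{X(0),2\}\,e^{-t/(9C_{\mathsf{LSI}})}$ for $t\ge7C_{\mathsf{LSI}}$.

The proof of (a) cites a Łojasiewicz inequality. The proof of (b) uses displacement convexity and a transport inequality. The proof of (c) uses the variational formula for entropy and a case analysis.

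All three bounds follow from (P) alone. There is a precedent in [6], for smooth bounded solutions and the uniform measure on a bounded domain. There a generalized Beckner inequality, derived from (P), gives exponential decay at rate $8/(9C)$.

**Theorem 2.** *Under the hypotheses of Theorem 1, put $k=16/(9C)$. Then for $t>0$,*
$$
X(t)\le\frac{X(0)}{e^{kt}+(e^{kt}-1)X(0)}\le\min\Bigl\{X(0)e^{-kt},\ \frac1{e^{kt}-1}\Bigr\}.
$$

*Proof.* Integration by parts and (P) give
$$
X'=-4\int\rho|\nabla\rho|^2d\pi=-\frac{16}9\int|\nabla\rho^{3/2}|^2d\pi\le-k\operatorname{Var}_\pi(\rho^{3/2}). \tag{5}
$$
Write the variance in terms of $\mu$ and apply Cauchy–Schwarz to each term:
$$
\operatorname{Var}_\pi(\rho^{3/2})=\int\rho^2d\mu-\Bigl(\int\sqrt\rho\,d\mu\Bigr)^2\ge\Bigl(\int\rho\,d\mu\Bigr)^2-\int\rho\,d\mu=X(1+X).
$$
Thus $e^{kt}X/(1+X)$ is nonincreasing. Rearranging gives the claim. ∎

Bound (a) follows from $e^{kt}-1\ge(kt)^2/2$, and (b) follows from $k>1/(2C)$. For (c), the log-Sobolev inequality implies (P) with $C=C_{\mathsf{LSI}}$ [8, §5.1], and $1/(e^{kt}-1)\le2e^{-kt}$ as soon as $kt\ge\ln2$.

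## Appendix. The dissipation formulas for weak solutions

Solutions of (CSF) may vanish and need not be smooth. This appendix verifies (3) and (5) without assuming smoothness or positivity. It contains no decay estimate.

A *weak solution* is a narrowly continuous curve of probability measures $\mu_t=\rho_t\pi$, $t\ge0$, such that $\rho_t^2\in W^{1,1}_{\rm loc}$ for a.e. $t$ and $J=\nabla(\rho^2)$ satisfies
$$
\partial_t\mu=\operatorname{div}(J\pi)\ \text{ in distributions},\qquad \int_0^T\!\!\int\frac{|J|^2}{\rho}\,d\pi\,dt<\infty\ \text{ for all }T.
$$
Quotients are set to $0$ on $\{\rho=0\}$, where $J=0$ a.e. The last integral is the kinetic action of the curve. For a Wasserstein gradient flow it is at most $\chi^2(\mu_0\|\pi)$, by the energy inequality; see [9, Chapter 11]. As in [1], the theorems concern a given solution.

Put $g=J/(2\rho)$ and $w=\rho^{3/2}$, and work on a bounded time interval. By Cauchy–Schwarz, $J\in L^1(dt\,d\pi)$. Differentiating $(\rho^2+\delta)^{3/4}$ and letting $\delta\downarrow0$ gives
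$$\nabla w=\frac{3J}{4\sqrt\rho}\in L^2(dt\,d\pi).$$

**Lemma.** *If $\Phi\in C^2([0,\infty))$ and $\Phi''$ has compact support in $(0,\infty)$, then for every $t\ge0$,*
$$
\int\Phi(\rho_t)\,d\pi+2\int_0^t\!\!\int\rho\,\Phi''(\rho)|g|^2\,d\pi\,ds=\int\Phi(\rho_0)\,d\pi .
$$

*Proof.* Let a subscript $\varepsilon$ denote spatial convolution with a standard mollifier. Then
$$\partial_t\rho_\varepsilon=\operatorname{div}J_\varepsilon-(\nabla V\cdot J)_\varepsilon.$$
Set $R_\varepsilon=(\nabla V\cdot J)_\varepsilon-\nabla V\cdot J_\varepsilon$. For $\zeta\in C_c^\infty(\mathbb R^d)$ we obtain
$$
\Bigl[\int\zeta\,\Phi(\rho_\varepsilon)\,d\pi\Bigr]_0^t
=-\int_0^t\!\!\int\Bigl(\zeta\,\nabla\Phi'(\rho_\varepsilon)\cdot J_\varepsilon+\Phi'(\rho_\varepsilon)\,(\nabla\zeta\cdot J_\varepsilon+\zeta R_\varepsilon)\Bigr)d\pi\,ds .
$$
Here $\Phi'$ is bounded, while $J_\varepsilon\to J$ and $R_\varepsilon\to0$ in $L^1_{\rm loc}$. So only the first term on the right needs an argument. We use two pointwise bounds:
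$$
|J_\varepsilon|^2\le\rho_\varepsilon\,(|J|^2/\rho)_\varepsilon,\qquad
\sqrt{\rho_\varepsilon}\,|\nabla\rho_\varepsilon|\lesssim\langle|\nabla w|\rangle . \tag{6}
$$
The brackets denote the Lebesgue average over $B(x,\varepsilon)$, and implicit constants depend only on the dimension and the mollifier.

The first bound is Cauchy–Schwarz. For the second, let $c=\langle w\rangle^{2/3}$. Then
$$
\rho_\varepsilon(x)\lesssim c,\qquad|\nabla\rho_\varepsilon(x)|\lesssim\varepsilon^{-1}\langle|\rho-c|\rangle,\qquad\sqrt c\,|\rho-c|\le|w-\langle w\rangle| .
$$
The bound follows from the $L^1$ Poincaré inequality on a ball, $\langle|w-\langle w\rangle|\rangle\lesssim\varepsilon\langle|\nabla w|\rangle$.

Since $\Phi''$ vanishes near $0$, the second bound in (6) shows that $\nabla\Phi'(\rho_\varepsilon)$ is bounded in $L^2((0,t)\times K)$ for each compact $K$. It therefore converges weakly in that space to $\nabla\Phi'(\rho)=\Phi''(\rho)g$.

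Choose a continuous, compactly supported $\theta$ equal to $1$ on $\operatorname{supp}\Phi''$. In the first term we may replace $J_\varepsilon$ by $\theta(\rho_\varepsilon)J_\varepsilon$. By the first bound in (6) and Vitali's theorem, this converges strongly to $\theta(\rho)J$ in $L^2((0,t)\times K)$.

We can therefore let $\varepsilon\downarrow0$. Finally let $\zeta\uparrow1$ with $\|\nabla\zeta\|_\infty\to0$, using $J\in L^1(dt\,d\pi)$. ∎

Apply the lemma to functions $\Phi_n$ with $\Phi_n(1)=\Phi_n'(1)=0$, first with $0\le\Phi_n''(x)\uparrow1/x$ and then with $0\le\Phi_n''(x)\uparrow2$. These functions increase to $x\ln x-x+1$ and to $(x-1)^2$, respectively. Monotone convergence gives
$$
\mathrm{KL}(\mu_t\|\pi)+2\int_0^t\!\!\int|g|^2\,d\pi\,ds=\mathrm{KL}(\mu_0\|\pi),
$$
$$
\chi^2(\mu_t\|\pi)+\frac{16}9\int_0^t\!\!\int|\nabla w|^2\,d\pi\,ds=\chi^2(\mu_0\|\pi).
$$
Both right sides are finite because $\rho_0\in L^2(\pi)$. In particular, $g\in L^2(\pi)$ for a.e. time. At such times, differentiating $(\rho^2+\delta)^{1/2}$ and letting $\delta\downarrow0$ shows that $g$ is the weak gradient of $\rho$.

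Finally, (P) extends to every $f\in W^{1,1}_{\rm loc}$ with $\nabla f\in L^2(\pi)$. For bounded $f$, cut off and mollify. For general $f$, truncate and apply Fatou's lemma to
$$\operatorname{Var}_\pi f=\tfrac12\iint(f(x)-f(y))^2\,d\pi(x)\,d\pi(y).$$

Hence $H$ and $X$ are absolutely continuous, and the derivative formulas and inequalities in (3) and (5) hold at almost every time. The exceptional times do not depend on $m$, so the proofs of Theorems 1 and 2 apply as written.

## References

1. S. Chewi, T. Le Gouic, C. Lu, T. Maunu, P. Rigollet. *SVGD as a kernelized Wasserstein gradient flow of the chi-squared divergence.* NeurIPS 2020. arXiv:2006.02509.
2. Z. Chen, A. Mustafi, P. Glaser, A. Korba, A. Gretton, B. K. Sriperumbudur. *(De)-regularized maximum mean discrepancy gradient flow.* J. Mach. Learn. Res. 26 (2025). arXiv:2409.14980.
3. L. Sharrock, L. Mackey, C. Nemeth. *Learning rate free sampling in constrained domains.* NeurIPS 2023. arXiv:2305.14943.
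4. J. Dolbeault, I. Gentil, A. Guillin, F.-Y. Wang. *$L^q$-functional inequalities and weighted porous media equations.* Potential Anal. 28 (2008), 35–59.
5. G. Grillo, M. Muratori, M. M. Porzio. *Porous media equations with two weights: smoothing and decay properties of energy solutions via Poincaré inequalities.* Discrete Contin. Dyn. Syst. 33 (2013). arXiv:1204.6159.
6. C. Chainais-Hillairet, A. Jüngel, S. Schuchnigg. *Entropy-dissipative discretization of nonlinear diffusion equations and discrete Beckner inequalities.* ESAIM Math. Model. Numer. Anal. 50 (2016). arXiv:1303.3791.
7. H. Brezis. *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert.* North-Holland, 1973.
8. D. Bakry, I. Gentil, M. Ledoux. *Analysis and Geometry of Markov Diffusion Operators.* Springer, 2014.
9. L. Ambrosio, N. Gigli, G. Savaré. *Gradient Flows in Metric Spaces and in the Space of Probability Measures.* 2nd ed., Birkhäuser, 2008.
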